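# Preparing the vacuum of a quantum field in the shortest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snapshots of a quantum field show its vacuum fluctuations only if every imaged mode has reached its ground state. In a recent experiment on a planar two-component condensate, the ramp used for this purpose failed at the lowest frequencies. Here, we study finite-time vacuum preparation in the quadratic theory of that system. For every duration $T$ we construct a single ramp that suppresses the excitation of all modes, relative to a sudden quench, by at least $I_0(\omega_0T)^{2}$, where $\omega_0$ is the final gap and $I_0$ is a modified Bessel function. For the experimental parameters and ramp time, every occupation is below $10^{-7}$. The ramp exactly minimizes the residual energy among ramps with a real pair coupling. In the relativistic limit, no protocol of the same coupling strength has a better decay rate. For a Klein–Gordon field with an arbitrary mass ramp, we determine the optimal rate exactly.

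---

The vacuum is the starting point for most uses of a quantum-field simulator, from particle production to false-vacuum decay. It is hard to prepare, because a field contains oscillators of many frequencies and a laboratory control acts on all of them at once. Zhang *et al.* [1] recently imaged the vacuum fluctuations of the spin field of a Rabi-coupled condensate [2]. They entered the relativistic regime with a linear 9-ms ramp and found the vacuum spectrum, with a fitted temperature corresponding to occupations $\lesssim0.1$. The softest modes violated their adiabaticity criterion and had to be excluded.

For one oscillator, shortcuts to adiabaticity remove the excitations exactly [3], but the ramp depends on the frequency. For fields, counterdiabatic driving requires extra terms in the Hamiltonian [4], while the reflectionless backgrounds of Ref. [5] last infinitely long and return the mass to its initial value. Inverse scattering has also been applied to cosmological particle spectra [6]. Chebyshev and related windows suppress excitation over a frequency band in linear response [7], and exact synthesis methods exist for dispersionless transmission lines and spin pulses [8]. To our knowledge, none of these works determines how well the vacuum of a massive field can be prepared in a given time.

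Here, we answer this question for the model of Ref. [1]. The work is theoretical, and all proofs are in the Supplementary materials.

We set $\hbar=1$ and write $\Omega$ and $\lambda$ for the scaled Rabi coupling and spin interaction energy, called $\Omega'$ and $\mu_{\rm s}'$ in Ref. [1]. In terms of the imbalance and phase fluctuations defined there, the operators $c_{\bf k}=\sqrt{\alpha\bar n}\,(\delta Z'_{\bf k}-i\delta\phi_{\bf k})/2$ obey

$$
i\dot c_{\bf k}=[\epsilon_{\bf k}+\Omega(t)+\lambda(t)]\,c_{\bf k}+\lambda(t)\,c^\dagger_{-\bf k},\qquad \epsilon_{\bf k}=k^2/(2m). \tag{1}
$$

At $t=0$ the gas is spin polarized along the Rabi vector, so $c_{\bf k}$ annihilates the state. At $t=T$ we want the vacuum for $\Omega=\Omega_{\rm f}>0$ and $\lambda=\mu>0$. We label the modes by $x=\epsilon_{\bf k}+x_0$, with $x_0=\Omega_{\rm f}+\mu$. Their final frequencies are $\omega=\sqrt{x^2-\mu^2}$, the gap is $\omega_0=\sqrt{x_0^2-\mu^2}$, and we define $p=\sqrt{x^2-x_0^2}$.

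Substituting $c_{\bf k}\to e^{-i\theta}c_{\bf k}$, with $\dot\theta=\Omega+\lambda-x_0$ and $\theta(T)=0$, gives

$$
i\dot c_{\bf k}=x\,c_{\bf k}+q(t)\,c_{-\bf k}^\dagger,\qquad q=\lambda e^{2i\theta}. \tag{2}
$$

Any protocol is thus described by its pair coupling $q$, and we call every $q\in L^2(0,T)$ a *ramp*. A real ramp is realized by $\lambda=q$ and $\Omega=x_0-q$.

Let $N(x)$ be the final occupation of a mode and $N_{\max}=\sup_{x\ge x_0}N(x)$. A sudden quench gives $N_{\rm sud}=(x-\omega)/(2\omega)$. Since the final state is squeezed, the imaged variances of $\delta\phi_{\bf k}$ and $\delta Z'_{\bf k}$, divided by their vacuum values, lie between $(\sqrt{1+N}\mp\sqrt N)^2$. The error in the image can therefore be of order $\sqrt N$, which makes very small $N$ desirable.

Our first result is a ramp that treats all modes together. For $|y|\le\mu$, let $\rho(y)=\sqrt{\mu^2-y^2}$ and $\kappa(y)=\sqrt{x_0^2-y^2}$.

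**Result 1.** *For all $\mu,\Omega_{\rm f},T>0$, there is a real ramp $q_*$ with*

$$
N_*(x)=\frac{J_0^2(Tp)}{2\pi\omega}\int_{-\mu}^{\mu}\frac{\rho(y)\,dy}{(x-y)\,I_0^2(T\kappa)}\;\le\;\frac{N_{\rm sud}(x)}{I_0^2(\omega_0T)} \tag{3}
$$

*for every mode. Almost everywhere in time,*

$$
|q_*(t)|\le\mu+\Omega_{\rm f}+\frac{\mu}{\sqrt{x_0T}\;I_0(\omega_0T)}, \tag{4}
$$

*and $\limsup_{T\to\infty}\|q_*\|_\infty\le\mu$.*

Equation (3) is exact within Eq. (1), with no assumption of slow driving or weak squeezing. The ramp is obtained from explicit integrals and one linear integral equation.

The table evaluates these bounds for $\mu=2\pi\times648$ Hz and $\Omega_{\rm f}=0.04\,\mu$, as in Fig. 3(a) of Ref. [1]. Here $\omega_0=2\pi\times185$ Hz and $N_{\rm sud}(x_0)=1.32$.

| $T$ | $\omega_0T$ | Bound on $N_{\max}$ | Bound on $\Vert q_*\Vert_\infty/\mu$ |
|---|---|---|---|
| 3 ms | 3.49 | $0.025$ | 1.08 |
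| 4.5 ms | 5.23 | $1.2\times10^{-3}$ | 1.05 |
| 9 ms | 10.47 | $7\times10^{-8}$ | 1.041 |

For comparison, the linear 9-ms ramp from $\Omega=2.7\mu$ ends with $|\dot\omega|/\omega^2\approx3$ at $k=0$, outside the adiabatic regime. In the same time, $q_*$ gives the vacuum variances to within $0.06\%$ at every $k$.

The Bessel functions in Eq. (3) are dictated by the planar geometry. The excitation energy per unit area is $U=\int\omega N\,d^2k/(2\pi)^2$.

**Result 2.** *For every $T$, the minimum of $U$ over all real ramps, of any amplitude, is attained by $q_*$ and equals*

$$
U_*=\frac{m}{4\pi^2}\int_{-\mu}^{\mu}\rho(y)\,\frac{K_0(T\kappa)}{I_0(T\kappa)}\,dy\;\underset{T\to\infty}{\simeq}\;\frac{m}{8\sqrt\pi\,\mu}\Big(\frac{\omega_0}{T}\Big)^{3/2}e^{-2\omega_0T}. \tag{5}
$$

A general protocol, such as a ramp of $\Omega$ alone, has complex $q$. It cannot do much better.

**Result 3.** *For real ramps, $N_{\max}\ge{\rm const}\times T^{-3/2}e^{-2\omega_0T}$ at large $T$, with a constant that depends only on $\mu$ and $\Omega_{\rm f}$. For any family of complex ramps with $\limsup_{T\to\infty} T^{-1}\int_0^T|q|^2dt\le\bar\mu^2$, where $\Omega_{\rm f}<2\pi^2\bar\mu/9$,*

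$$
\limsup_{T\to\infty}\frac1T\ln\frac1{N_{\max}}\le\frac{2\sqrt{2\bar\mu\Omega_{\rm f}}}{1-(3/\pi)\sqrt{\Omega_{\rm f}/(2\bar\mu)}}. \tag{6}
$$

The case $\bar\mu=\mu$ includes $q_*$ and every waveform $\Omega(t)$ at fixed interactions. The right-hand side is then $2\omega_0[1+O(\sqrt{\Omega_{\rm f}/\mu})]$, while $q_*$ achieves $2\omega_0$. The two rates agree in the relativistic limit and differ by less than $15\%$ at $\Omega_{\rm f}=0.04\,\mu$.

For a strictly relativistic field, the rate can be determined without restricting the ramp.

**Result 4.** *Let the modes of a free field obey $\ddot X+[p^2+M^2(t)]X=0$, with $M=M_{\rm i}$ for $t<0$ and $M=M_{\rm f}$ for $t>T$, where $M_{\rm i}>M_{\rm f}>0$. Starting from the initial vacuum,*

$$
\inf_{M^2}\,\sup_{p\ge0}N=\exp[-2M_{\rm f}T+O(\ln T)], \tag{7}
$$

*where the infimum runs over all real integrable functions $M^2(t)$ on $(0,T)$.*

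The ramp $q_*$ can also be approximated by modulating only the Rabi coupling. Hold $\lambda$ at a constant $\bar\mu>\|q_*\|_\infty$ during the ramp, and reset it to $\mu$ at the end. Let $b(t)$ be a smooth approximation to $q_*/\bar\mu$, and apply the pulse train

$$
\Omega(t)=x_0-\bar\mu+\frac{\nu(1-b^2)/2-\dot b\sin\nu t}{1+2b\cos\nu t+b^2},\qquad \nu T\in2\pi\mathbb N. \tag{8}
$$

Sinusoidal Floquet driving can excite parametric resonances at large $k$ [9]. The harmonics generated by Eq. (8) are resonant only at $x<0$, where there are no modes. As a result, $N$ approaches Eq. (3) uniformly in $k$, although very high accuracy requires very large $\nu$.

These results extend the vacuum spectrum of Ref. [1], as a prediction, to the modes that were excluded there, and they fix the time that this costs. They do not include anharmonicity, technical noise or detection losses, and the ramp does not remove excitations that are present initially. The upper bounds also hold in a finite box, whereas the lower bounds use the continuum of modes. We have not determined whether $|q_*|$ ever exceeds $\mu$, or the exact optimal rate for complex ramps at finite $\Omega_{\rm f}/\mu$. Within the quadratic theory, a few oscillation periods of the softest mode suffice to give simulations of preheating and vacuum decay a controlled initial state at all wavelengths.

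## Supplementary materials

### Occupations as entire functions

We allow $x$ to be complex and write $f^*(x)=\overline{f(\bar x)}$. Equation (2) corresponds to the Zakharov–Shabat system

$$
i\dot\psi_1=x\psi_1+q\psi_2,\qquad i\dot\psi_2=-\bar q\psi_1-x\psi_2. \tag{S1}
$$

Let the solution with $\psi(0)=(1,0)$ have $\psi(T)=(u,v^*)$. Then $c_{\bf k}(T)=u\,c_{\bf k}(0)+v\,c^\dagger_{-\bf k}(0)$ and $uu^*-vv^*=1$. By Gronwall's inequality, $u$ and $v$ are entire and $O(e^{T|{\rm Im}\,x|})$.

We use two facts from scattering theory.

(i) The map $q\mapsto v$ is a bijection from $L^2(0,T)$ onto the entire functions of exponential type at most $T$ that are square integrable on the real line [10]. The function $e^{ixT}u$ is the unique outer function in the upper half-plane that has squared modulus $1+|v|^2$ on the real line and tends to 1 at $i\infty$. The ramp is recovered from the linear Gelfand–Levitan–Marchenko equation [11].

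(ii) The trace formula $\int_{\mathbb R}\ln|u|^2dx=\pi\int_0^T|q|^2dt$ holds [11].

We take $\omega(x)\sim x$ at infinity, with a cut on $[-\mu,\mu]$, so that $\omega(y+i0)=i\rho(y)$. Let $w=(x-\omega)/\mu$. The final quasiparticle operator is $(c_{\bf k}+wc^\dagger_{-\bf k})/\sqrt{1-w^2}$, so

$$
N=\frac{|v+wu^*|^2}{1-w^2},\qquad 1+N=\frac{|u+wv^*|^2}{1-w^2}. \tag{S2}
$$

This defines $N$ for all real $|x|>\mu$, although only $x\ge x_0$ is physical. Adding the two expressions gives the basic identity

$$
(2N+1)\,\omega=E(x)\equiv x(uu^*+vv^*)+\mu(uv+u^*v^*). \tag{S3}
$$

The function $E$ is entire, real on the real line, and $O[(1+|x|)e^{2T|{\rm Im}\,x|}]$. Preparing the vacuum therefore means approximating $\omega$, which has branch points, by an entire function of type $2T$.

Replacing $q$ by $\bar q$ replaces $u(x)$ and $v(x)$ by $u^*(-x)$ and $-v^*(-x)$. By (i), $q$ is real if and only if $v(x)=-v^*(-x)$, and in that case $E$ is odd.

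We also need a continuity estimate. Let $S$ and $S'$ be the interaction-picture propagators of two ramps $q$ and $q'$. Integrating $\frac{d}{dt}(S^{-1}S')$ by parts gives

$$
\sup_{x\ge x_0}|N-N'|\le{\rm const}\times\sup_{x\ge x_0,\;t\le T}\Big|\int_0^t(q-q')e^{2ixs}ds\Big|. \tag{S4}
$$

The constant depends only on $\mu$, $\Omega_{\rm f}$ and a bound for the $L^1$ norms of the two ramps.

### The extremal spectrum

Let $C(x)=J_0\big(T\sqrt{x^2-x_0^2}\big)$. It is even, entire and $O(e^{T|{\rm Im}\,x|})$, and its zeros are real, with $|x|>x_0$. On the cut, $C(y)=I_0(T\kappa)\ge I_0(\omega_0T)$. Define

$$
E_*=\omega+C^2\Gamma,\qquad \Gamma(x)=\frac1\pi\int_{-\mu}^\mu\frac{\rho(y)\,dy}{C(y)^2\,(x-y)}. \tag{S5}
$$

This is a Beurling–Selberg majorant of the kind studied in Ref. [12]. Since $x-\omega=\pi^{-1}\int\rho(y)\,dy/(x-y)$,

$$
E_*(x)=x+\frac1\pi\int_{-\mu}^\mu\rho(y)\,\frac{C(x)^2/C(y)^2-1}{x-y}\,dy .
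$$

Thus $E_*$ is entire and odd. The function $\Gamma$ is bounded, is $O(1/x)$, and has no zeros off the cut. Moreover, $E_*(\mu)>0$.

With $E=E_*$, Eq. (S3) gives the formula in Eq. (3) and

$$
N_*(x)\le N_{\rm sud}(x)\,\frac{C(x)^2}{I_0^2(\omega_0T)}\qquad(x>\mu). \tag{S6}
$$

The inequality in Eq. (3) follows from $|J_0|\le1$. It remains to show that some real ramp produces $E_*$.

### Construction of the ramp

As in Ref. [8], we factorize the desired spectrum and then invert the scattering map. The branch points require us to do this on both sheets of $\omega$. We take $w\in\mathbb C\setminus\{0\}$ as the variable, with

$$
x=\tfrac\mu2(w^{-1}+w),\qquad \omega=\tfrac\mu2(w^{-1}-w).
$$

The original sheet is $|w|<1$, and the upper half of the $x$ plane is the lower half of this disk. Put $\tau=\mu T/2$ and

$$
Q(w)=w\,(E_*+\omega)/\mu .
$$

This function is analytic, even, real on the real axis, and obeys

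$$
Q(w)-w^2Q(1/w)=1-w^2. \tag{S7}
$$

*Splitting the sheets.* On $|w|=1$, $E_*$ is real and $\omega$ is imaginary, with $\omega=0$ only at $w=\pm1$. There $E_*$ has the sign of $w$. Hence $E_*+\omega$ does not vanish on the circle and winds once clockwise, so $Q$ has winding number zero.

Splitting the Laurent series of $\ln Q$ gives $Q(w)=Q_+(w)Q_-(1/w)$, with $Q_+(0)=1$. The factors $Q_\pm$ are even, real on the real axis, and free of zeros in the closed unit disk. The same relation extends them to entire functions.

For $|w|<1$ we have $Q=1-w^2+wC^2\Gamma/\mu$, and for $|w|>1$ we have $Q=wC^2\Gamma/\mu$. These expressions give three properties:

- $Q_\pm(\zeta)=O(e^{2\tau|{\rm Im}\,\zeta|})$.
- All zeros of $Q_+$ are double.
- On the real line, $Q_->0$ and $Q_-(\zeta)=1+O(\zeta^{-2})$.

*Taking square roots.* Let $F_+=\sqrt{Q_+}$, with $F_+(0)=1$. It is entire, even and real on the real axis. For ${\rm Im}\,\zeta>0$, define

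$$
F_-(\zeta)=\exp\Big[-i\tau\zeta+\frac1{2\pi i}\int_{\mathbb R}\frac{\ln Q_-(s)}{s-\zeta}\,ds\Big].
$$

Here $|F_-|e^{-\tau\,{\rm Im}\,\zeta}$ is bounded above and below. On the real line $|F_-|^2=Q_-$, so $F_-=Q_-/F_-^*$ continues $F_-$ to an entire function. It satisfies $F_-(-\zeta)=F_-^*(\zeta)$, and both $F_\pm$ are $O(e^{\tau|{\rm Im}\,\zeta|})$.

The ratio $Q_-/F_-^2$ is bounded in the upper half-plane and unimodular on the real line. The Phragmén–Lindelöf principle then gives

$$
|F_-(\bar\zeta)|\le|F_-(\zeta)|\qquad({\rm Im}\,\zeta\ge0). \tag{S8}
$$

*Scattering data.* Set $A(w)=F_+(w)F_-(1/w)$, so that $AA^*=Q$, and define

$$
u=\frac{A(w)-w^2A(1/w)}{1-w^2},\qquad v^*=\frac{w\,[A(1/w)-A(w)]}{1-w^2}. \tag{S9}
$$

Both functions are regular at $w=\pm1$ and invariant under $w\to1/w$, so they are entire in $x$. The bounds on $F_\pm$ give $u=O(e^{T|{\rm Im}\,x|})$ and $v=O[e^{T|{\rm Im}\,x|}/(1+|x|)]$. Direct substitution shows that

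$$
u+wv^*=A(w),\qquad v^*+wu=wA(1/w). \tag{S10}
$$

Together with Eq. (S7), this yields $uu^*-vv^*=1$. Also, $A(-w)=A^*(w)$ implies $v(x)=-v^*(-x)$. By (i), $v$ belongs to a unique ramp $q_*$, and this ramp is real.

We must check that the function $u$ in Eq. (S9) also belongs to $q_*$. On the closed lower half-disk, $A$ has no zeros, and $R=wA(1/w)/A(w)$ is continuous, with $R(0)=0$. On the diameter, $|R|\le1$ by Eq. (S7). On the arc, $|R|\le1$ by Eq. (S8). Hence $|R|\le1$ throughout, and

$$
u=A\,(1-wR)/(1-w^2)
$$

has no zeros for ${\rm Im}\,x>0$. In that half-plane $e^{ixT}u$ is bounded, and it tends to 1 at $i\infty$. Being entire, it is therefore outer, as (i) requires.

Finally, Eqs. (S2) and (S10) give $N=w^2Q(1/w)/(1-w^2)=(E_*-\omega)/(2\omega)$. This proves Eq. (3).

### Size of the pair coupling

We use a trace formula of the type in Ref. [13]. For ${\rm Im}\,x\ge0$, let $s_-=\psi_2/\psi_1$ for the solution of Eq. (S1) with $\psi(0)=(1,0)$. Let $s_+=\psi_1/\psi_2$ for the solution with $\psi(T)=(-w,1)$. The quantity $|\psi_1|^2-|\psi_2|^2$ is nondecreasing in time, so $|s_\pm|<1$ for ${\rm Im}\,x>0$.

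For $x=iy$ and $q=q_*$,

$$
\dot s_\pm=\pm2y\,s_\pm\mp iq\,(1+s_\pm^2).
$$

We integrate the equation for $s_-$ forward and that for $s_+$ backward. The Cauchy–Schwarz inequality first gives $s_\pm=O(y^{-1/2})$. Inserting this back gives $s_\pm=-q(t)/(2x)+o(1/y)$ at every interior Lebesgue point $t$ of $q$.

Now put $P_\pm=(1-s_\pm)/(1+s_\pm)$ and $G=(P_++P_-)/2$. Then ${\rm Re}\,G>0$, and $x\ln G\to q(t)$ as $x\to i\infty$. For real $|x|>\mu$,

$$
|\sin\arg G|\le\frac{|P_+-\bar P_-|}{|P_++P_-|}=\frac{|s_+-\bar s_-|}{|1-s_+s_-|}=\sqrt{\frac{N_*}{1+N_*}} .
$$

The third expression is a ratio of Wronskians, so it is independent of $t$. The last equality follows by evaluating it at $t=T$ and using Eq. (S2).

On the cut we use $|\arg G|\le\pi/2$. Since $\sqrt{N_*}=O(|x|^{-3/2})$, $\arg G$ is integrable. The Schwarz formula for $\ln G$ then gives $q(t)=-\pi^{-1}\int_{\mathbb R}\arg G\,dx$, and hence

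$$
|q_*(t)|\le\mu+\frac2\pi\int_\mu^\infty\arctan\sqrt{N_*}\;dx. \tag{S11}
$$

The interval $(\mu,x_0)$ contributes at most $\Omega_{\rm f}$. As $T\to\infty$, its contribution tends to zero by Eq. (S6) and dominated convergence.

For $x>x_0$ we use $N_{\rm sud}\le\mu^2/(4p^2)$ and $|J_0(z)|\le\sqrt{2/(\pi z)}$. This range contributes at most

$$
\frac{\mu}{\pi I_0(\omega_0T)}\sqrt{\frac2{\pi T}}\int_0^\infty\frac{dp}{\sqrt{p\,(p^2+x_0^2)}}<\frac{\mu}{\sqrt{x_0T}\,I_0(\omega_0T)},
$$

where the integral equals $\tfrac12B(\tfrac14,\tfrac14)x_0^{-1/2}\approx3.71\,x_0^{-1/2}$. This completes Result 1.

### Minimal energy

In two dimensions, Eq. (S3) gives $U=(m/4\pi)\int_{x_0}^\infty(E-\omega)\,dx$. For $E_*$, we symmetrize $\Gamma$ in $y$ and use $x\,dx=p\,dp$ and $x^2-y^2=p^2+\kappa^2$. The standard integral

$$
\int_0^\infty\frac{J_0^2(Tp)\,p\,dp}{p^2+\kappa^2}=I_0(T\kappa)K_0(T\kappa)
$$

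then gives the exact expression in Eq. (5). Its asymptotic form follows from $K_0(z)/I_0(z)\simeq\pi e^{-2z}$ and Laplace's method at $y=\pm\mu$.

For optimality we use the quadrature formula of Ref. [14]. If $F$ is even and entire, has exponential type at most $2T$, and satisfies $\int_0^\infty|F|\,p\,dp<\infty$, then

$$
\int_0^\infty F(p)\,p\,dp=\sum_{n\ge1}\frac{2F(j_n/T)}{T^2J_1^2(j_n)},
$$

where $j_n$ are the positive zeros of $J_0$.

Take any real ramp with $U<\infty$. Since $E$ and $E_*$ are odd, $F=(E-E_*)/x$ is an entire function of $x^2=p^2+x_0^2$, and it meets these conditions. At the nodes $x_n=\sqrt{x_0^2+j_n^2/T^2}$ we have $E_*=\omega$. Therefore

$$
U=U_*+\frac{m}{\pi T^2}\sum_{n\ge1}\frac{\omega(x_n)\,N(x_n)}{x_n\,J_1^2(j_n)}\;\ge\;U_* ,
$$

which proves Result 2.

### Speed limits

Fix $x_1<\mu$. In the upper half-plane, let $\Lambda(x)=\sqrt{(x_0-x)(x-x_1)}$, taken positive on $(x_1,x_0)$. Then ${\rm Re}\,\Lambda\ge{\rm Im}\,x$, and $\Lambda$ is imaginary on the two rays $x<x_1$ and $x>x_0$.

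For a bounded smooth function $\varphi\ge0$ on the left ray, define

$$
\Psi(x)=\frac{\Lambda(x)}\pi\int_{-\infty}^{x_1}\frac{\varphi(y)\,dy}{|\Lambda(y)|\,(x-y)},\qquad W=\frac{e^{-2T\Lambda-\Psi}}{(\mu+\Lambda)^5}.
$$

The real part of $\Psi$ is nonnegative. It equals $\varphi$ on the left ray and zero on the right ray. On $(x_1,x_0)$, $W$ is positive.

Suppose that $h$ is analytic in the upper half-plane, continuous up to the real line, and $O[(1+|x|)^3e^{2T\,{\rm Im}\,x}]$. Then $hW=O[(1+|x|)^{-2}]$, so $\int_{\mathbb R}hW\,dx=0$. Taking the imaginary part gives

$$
-\int_{x_1}^{x_0}W\,{\rm Im}\,h\;dx\le\int_{\rm rays}|hW|\,dx. \tag{S12}
$$

We apply this to $h=E-\omega$. Whatever the ramp, $-{\rm Im}\,h$ equals $\rho$ on the cut and vanishes elsewhere on the real line.

*Real ramps.* Take $x_1=-x_0$ and $\varphi=0$. Since $h$ is odd, $|h|\le2|x|N_{\max}$ on both rays. Equation (S12) becomes

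$$
\int_{-\mu}^\mu\frac{\rho\,e^{-2T\kappa}}{(\mu+\kappa)^5}\,dy\le{\rm const}\times N_{\max}.
$$

The left-hand side is of order $T^{-3/2}e^{-2\omega_0T}$, which proves the first part of Result 3.

*Complex ramps.* Let $\mathcal N\in(0,1]$ be any upper bound for $N_{\max}$; if $N_{\max}>1$ there is nothing to prove. Take $x_1=\mu-D$, with $D_0\le D\le2\bar\mu$ for a small fixed $D_0>0$, and set $\varphi=\ln(|u|^2/\mathcal N)$.

By Eq. (S3), $|h|\le3(|x|+\mu)|u|^2$ on the real line. The right-hand side of Eq. (S12) is therefore at most ${\rm const}\times\mathcal N$, with a constant independent of $q$, $T$ and $D$.

On the left-hand side we keep only the interval $(\mu-2/T,\mu-1/T)$. There, $\Lambda$ and $\Psi$ equal their values at $\mu$ up to factors $1+O(1/T)$, as their definitions show. Hence, uniformly in $D$,

$$
\ln(1/\mathcal N)\le[1+O(1/T)]\,[2T\Lambda(\mu)+\Psi(\mu)]+O(\ln T). \tag{S13}
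$$

Here $\Lambda(\mu)=\sqrt{\Omega_{\rm f}D}$ and $\Psi(\mu)=\int_D^\infty\mathcal P_D(s)\,\varphi(\mu-s)\,ds$, with

$$
\mathcal P_D(s)=\frac{\sqrt{\Omega_{\rm f}D}}{\pi s\sqrt{(s+\Omega_{\rm f})(s-D)}},\qquad \int_D^\infty\mathcal P_D\,ds=\frac2\pi\arctan\sqrt{\frac{\Omega_{\rm f}}D}\le\frac2\pi\sqrt{\frac{\Omega_{\rm f}}D}.
$$

Put $\gamma=\ln(1/\mathcal N)/(2T)$ and $g(s)=T^{-1}\ln|u(\mu-s)|\ge0$. By (ii), $\int g\,ds\le\pi\bar\mu^2/2+o(1)$. Equation (S13) gives

$$
\gamma\Big[1-\frac2\pi\sqrt{\Omega_{\rm f}/D}-o(1)\Big]\le\sqrt{\Omega_{\rm f}D}+\int_D^\infty\mathcal P_D\,g\,ds+o(1).
$$

We multiply this by $\sqrt{D/\Omega_{\rm f}}$ and integrate over $D$. The kernel that then multiplies $g(s)$ is at most

$$
\frac1{\pi s\sqrt{s+\Omega_{\rm f}}}\int_0^s\frac{D\,dD}{\sqrt{s-D}}\le\frac4{3\pi}.
$$

Letting $T\to\infty$ and then $D_0\to0$, we obtain

$$
\Big[\frac23\frac{(2\bar\mu)^{3/2}}{\sqrt{\Omega_{\rm f}}}-\frac{4\bar\mu}\pi\Big]\limsup_{T\to\infty}\gamma\le2\bar\mu^2+\frac23\bar\mu^2 .
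$$

This is Eq. (6).

### The relativistic field

Set $x_0=M_{\rm i}$ and $\mu=\sqrt{M_{\rm i}^2-M_{\rm f}^2}$. Then $\omega_0=M_{\rm f}$, and $x$ and $\omega$ are the initial and final frequencies of the mode with momentum $p$.

*Upper bound.* Let $q$ be real and smooth, with $q=0$ for $t\le0$ and $q=\mu$ for $t\ge T$. By Eq. (S1), $X=\psi_1+i\psi_2$ solves the Klein–Gordon mode equation with

$$
M^2=M_{\rm i}^2-q^2+\dot q .
$$

For $t>T$, the positive- and negative-frequency spinors are $(1,-w)$ and $(-w,1)$. They give amplitudes of $X$ with equal moduli, so the Klein–Gordon occupation equals that in Eq. (S2). Such functions $q$ approximate $q_*$ in $L^1$. Equations (3) and (S4) then bound the infimum in Eq. (7) by $O(Te^{-2M_{\rm f}T})$.

*Lower bound.* For an arbitrary mass ramp, let $L_{ij}$ be the transfer matrix of $(X,\dot X)$ from $0$ to $T$. Evaluating the final mean energy gives

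$$
(2N+1)\,x\omega=\mathcal E\equiv\tfrac12\big(L_{21}^2+x^2L_{22}^2+\omega^2L_{11}^2+x^2\omega^2L_{12}^2\big).
$$

The function $\mathcal E$ is even and entire in $x$, and real on the real line. The standard Volterra estimates for $L_{ij}$ show that it is $O[(1+|x|)^2e^{2T|{\rm Im}\,x|}]$.

We apply Eq. (S12) to $h=x(\mathcal E-x\omega)$, with $x_1=-x_0$ and $\varphi=0$. Now $-{\rm Im}\,h=x^2\rho$ on the cut, and $|h|\le2|x|^3\sup N$ on both rays. As before, $\sup N\ge{\rm const}\times T^{-3/2}e^{-2M_{\rm f}T}$, which proves Result 4.

### Implementation with the Rabi coupling

Choose a smooth real $b$ with $\max|b|<1$, such that $\bar\mu b$ is close to $q_*$ in $L^1$. Up to a constant multiple of $\pi$, Eq. (8) corresponds to $\theta=\nu t/2-\arg(1+be^{i\nu t})$. The resulting pair coupling is

$$
\bar\mu e^{2i\theta}=\bar\mu\,\frac{b+e^{i\nu t}}{1+be^{i\nu t}}=\bar\mu b+\bar\mu(1-b^2)\sum_{n\ge1}(-b)^{n-1}e^{in\nu t}.
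$$

Since $\nu T\in2\pi\mathbb N$, we have $e^{2i\theta(T)}=1$, as required.

In Eq. (S4), the $n$th harmonic oscillates at frequency $n\nu+2x\ge n\nu$. One integration by parts, followed by summation of the geometric series, shows that all harmonics together change $N$ by $O(1/\nu)$, uniformly in $x\ge x_0$. Choosing first $b$ and then $\nu$ therefore reproduces Eq. (3) to any prescribed uniform accuracy.
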